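\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\SqL}{Sq^2_{\LL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\et}{\textrm{\'et}}
\begin{document}

\begin{abstract}
Yang described the cohomology of a quasi-split Milnor-Witt motive as a fiber product of motivic cohomology and Witt cohomology over motivic Bockstein cohomology. We extend this description to every smooth scheme and every bidegree, with an explicit error term, and we give necessary and sufficient conditions for it to hold in its original form. For smooth projective varieties we prove a converse. If the description holds over all perfect extension fields, then the Chow motive modulo \(2\) is Artin-Tate. If the Galois action on \'etale cohomology modulo \(2\) is trivial, it holds over all these fields exactly when the Milnor-Witt motive splits modulo \(2\).
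\end{abstract}

\title{Milnor-Witt Motivic Cohomology without Splitting, and a Converse to Yang's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
We work over an infinite perfect field \(F\) of characteristic different from \(2\), as in \cite{BCDFO} and \cite{Y}.

A Milnor-Witt motive (MW-motive) is \emph{quasi-split} when it is a finite sum of objects \(\Z(q)[p]\) and \(\Z/\eta(q)[p]\). It is \emph{split} when moreover \(p=2q\) in each summand. Yang \cite{Y} showed that the cohomology of such a motive is assembled from motivic cohomology and Witt cohomology. In this paper we determine what happens without this hypothesis, and how far the hypothesis is forced by the conclusion.

Let \(X\in Sm/F\) and \(\LL\in Pic(X)\). We write \(H^{p,q}_{MW}\) for the MW-motivic cohomology of \(X\) twisted by \(\LL\), and \(H^{p,q}_M\), \(H^{p,q}_{M/2}\) for its motivic cohomology with coefficients \(\Z\), \(\Z/2\). Let \(H^{p,q}_\eta\) be the image of \(H^{p,q}_{MW}\) in \(H^{p,q}_{MW}[\eta^{-1}]=H^{p-q}(X,\WW(\LL))\). Let \(\pi\) be reduction modulo \(2\), \(\tau\) the Bott element, \(\iota\) the quotient by \(\tau\), and \(\SqL\) the Steenrod square of the Thom space \(Th(\LL)\). The motivic Bockstein cohomology \(E^{p,q}\) is the cohomology of \(\SqL\) acting on \(H^{*,*}_{M/2}/\tau\).

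We say that \((X,\LL)\) has \emph{property} (Y) if the following holds for all \(p,q\). The natural map \(H^{p,q}_{MW}\to E^{p,q}\) factors through a map \(\Delta\) on \(H^{p,q}_\eta\), this map induces an isomorphism \(\delta:H^{p,q}_\eta/H^{p+1,q+1}_\eta\to E^{p,q}\), and the square
\[
\xymatrix{H^{p,q}_{MW}\ar[r]\ar[d]&\Ker(\iota\circ\SqL\circ\pi)_{p,q}\ar[d]\\ H^{p,q}_\eta\ar[r]^{\Delta}&E^{p,q}}
\]
is Cartesian. Yang's main theorem \cite[Theorem 1.1]{Y} states that (Y) holds when \(Th(\LL)\) quasi-splits.

To treat an arbitrary \(X\), put
\[G^{p,q}=H^{p-q}(X,\II^q(\LL)),\qquad \Gb^{p,q}=H^{p-q}(X,K^M_q/2),\]
where \(\II^q=\WW\) for \(q\le0\). These groups form the exact couple of the Pardon spectral sequence
\[\cdots\longrightarrow G^{p+1,q+1}\xrightarrow{\ \eta\ }G^{p,q}\xrightarrow{\ \rho\ }\Gb^{p,q}\xrightarrow{\ \beta\ }G^{p+2,q+1}\longrightarrow\cdots.\]
The map \(\iota\) takes values in \(\Gb\), and \(d=\rho\beta\) extends \(\SqL\). Let \(\kappa=\iota\pi\), let \(G_{tor}\) be the \(\eta\)-power torsion of \(G\), and define
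\[\widehat E^{p,q}=(\Ker d)^{p,q}/\rho(G^{p,q}_{tor}).\]
Thus we divide by the images of the higher differentials as well as by that of \(d\). Our first result has no hypothesis (see Theorem \ref{general}, which also computes the kernel and cokernel of \(\delta\), and Corollary \ref{chowwitt}).

\begin{theorem}\label{A}
Let \(X\in Sm/F\) and \(\LL\in Pic(X)\).
\begin{enumerate}
\item For all \(p,q\) there is a natural exact sequence
\[0\longrightarrow N^{p,q}\longrightarrow H^{p,q}_{MW}\longrightarrow H^{p,q}_\eta\times_{\widehat E^{p,q}}\Ker(\iota\circ\SqL\circ\pi)_{p,q}\longrightarrow0,\]
where \(N^{p,q}=G^{p+1,q+1}_{tor}/\beta\kappa(H_M^{p-1,q})\).
\item We have \(\widehat E^{2q,q}=E^{2q,q}\). Hence \(\widetilde{CH}^q(X,\LL)\) always surjects onto \(H^q(X,\WW(\LL))\times_{E^{2q,q}}\Ker(\SqL\circ\pi)_q\). The kernel is killed by \(4\), and there is an exact sequence
\[{}_2CH^q(X)\longrightarrow N^{2q,q}\longrightarrow\operatorname{Coker}\bigl(\Delta:H^{q-1}(X,\WW(\LL))\to E^{2q-2,q-1}\bigr)\longrightarrow0.\]
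\end{enumerate}
\end{theorem}

This leads to the exact range of validity of Yang's statement (see Theorem \ref{criterion}).

\begin{theorem}\label{B}
A pair \((X,\LL)\) has property {\rm(Y)} if and only if both of the following conditions hold.
\begin{enumerate}
\item[(I)] The element \(\tau\) acts injectively on \(H^{*,*}_{M/2}\), and \(H^{*,*}_{M/2}=\Img\tau+\Img\pi+\Img(\SqL\circ\pi)\).
\item[(D)] Every class in \(\Gb^{*,*}\) killed by \(d\) lifts to \(G^{*,*}\).
\end{enumerate}
\end{theorem}

Our main result translates these conditions into statements about motives. A Chow motive with \(\Z/2\) coefficients is \emph{Artin-Tate} if it is a summand of a finite sum of motives \(M(Spec\,F')(q)[2q]\) with \(F'/F\) finite. We say that \(Th(\LL)\) \emph{splits modulo \(2\)} if it has a morphism to a split MW-motive which becomes an isomorphism in \(DM(F,\Z/2)\). A property of \((X,\LL)\) holds \emph{universally} if it holds for \((X_K,\LL_K)\) for every perfect field \(K\supseteq F\). The following is proved in Section \ref{converse}.

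\begin{theorem}\label{C}
Let \(X\) be smooth and projective over \(F\), and let \(\LL\in Pic(X)\).
\begin{enumerate}
\item Condition {\rm(I)} holds universally if and only if the Chow motive of \(X\) with \(\Z/2\) coefficients is Artin-Tate. So {\rm(Y)} holds universally if and only if this motive is Artin-Tate and {\rm(D)} holds universally.
\item The following are equivalent.
\begin{enumerate}
\item Property {\rm(Y)} holds universally, and \(Gal(\Fb/F)\) acts trivially on \(H^*_{\et}(X_{\Fb},\Z/2)\).
\item The Chow motive of \(X\) with \(\Z/2\) coefficients is a sum of Tate motives, and every class in \(Ch^*(X)\) killed by \(\SqL\) lifts to \(\widetilde{CH}^*(X,\LL)\).
\item The motive \(Th(\LL)\) splits modulo \(2\).
\end{enumerate}
\item If \(F\) is algebraically closed, then \((X,\LL)\) has property {\rm(Y)} if and only if \(H^i(X,K^M_j/2)=0\) for all \(i\ne j\).
\end{enumerate}
\end{theorem}

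No cellularity is assumed, and nothing is assumed about the Chow motive. For instance, (Y) fails for every twist on a complex curve of positive genus, abelian variety, K3 surface or Enriques surface (Proposition \ref{closed}). It fails over some extension field for every geometrically connected smooth projective variety without a zero-cycle of odd degree (Proposition \ref{rational}).

Neither the Galois condition nor projectivity can be dropped from (2). The spectrum of a nontrivial finite extension of \(F\) has (Y) universally, by Yang's theorem over that extension, but it does not split modulo \(2\). Example \ref{sphere} gives a non-projective variety which has (Y) universally and does not quasi-split. For non-projective varieties we have the criterion of Theorem \ref{B}, but no classification of the motives which satisfy it.

Let us describe the closest earlier work. Hornbostel and Wendt \cite[Proposition 2.11]{HW} gave sufficient conditions for a fiber product formula for Chow-Witt groups. Fasel and Yang \cite[\S2]{FY} studied the \(\eta\)-Bockstein exact couple of MW-motivic cohomology. They obtained a Cartesian square when it has no higher \(\eta\)-torsion, and identified its second page with \(E^{*,*}\) when the Voevodsky motive is a sum of Tate motives. The sum of three images in (I) already occurs in their computation of the first page. Theorem \ref{A} is proved by exact couple arguments of the same kind. What we add is the necessity in Theorem \ref{B} and, above all, Theorem \ref{C}.

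Part (1) of Theorem \ref{C} may be compared with Totaro's characterization of Tate motives by the invariance of Chow groups under field extensions \cite[Theorem 4.1]{T2}, which we use at the end of the proof. We also use Merkurjev's method of towers of function fields \cite{Me1}, and the relation between generic torsors and coflasque resolutions due to Colliot-Th\'el\`ene, Sansuc and Merkurjev \cite{CTS,Me2}. The descent along quadrics in Proposition \ref{rational} is an \'etale argument in the spirit of Vishik's work \cite{Vi}.

The following notation is used throughout.
\[\begin{array}{c|l}
Ch^*&CH^*/2\\
H^p_{\et}(X)&H^p_{\et}(X,\Z/2)\\
\Gamma_K&\textrm{the absolute Galois group of }K\\
\Xb&X_{\Fb}\\
\gamma&\textrm{the map }H^{*,*}_{MW}\to H^{*,*}_M\\
w&\textrm{the maps from }H^{*,*}_{MW}\textrm{ and }G^{*,*}\textrm{ to }H^*(X,\WW(\LL))\\
M(X)&\textrm{the Chow motive of }X\textrm{ with }\Z/2\textrm{ coefficients}
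\end{array}\]

\section{Bockstein Cohomology without Splitting}
In this section \(X\in Sm/F\) and \(\LL\) are arbitrary. Recall that \(H^{p,q}_{MW}\) is the group of morphisms \(Th(\LL)\to\Z(q+1)[p+2]\). We use the Thom isomorphism to identify the motivic cohomology of \(Th(\LL)\) with that of \(X\). We need four known facts.

\begin{enumerate}
\item[(F1)] MW-motivic cohomology is represented in \(\mathcal{SH}(F)\) by a spectrum \(H\widetilde\Z\). Its map to the motivic cohomology spectrum \(H_\mu\Z\) is the projection \(K^{MW}_*\to K^M_*\) on zeroth homotopy modules, and an isomorphism on all the others (\cite[Chapter 7]{BCDFO}, \cite[Theorem 17]{B}).
\item[(F2)] We have \(\II^q/\II^{q+1}=K^M_q/2\) and \(K^{MW}_q=\II^q\times_{K^M_q/2}K^M_q\) (\cite{OVV}, \cite{Mo}).
\item[(F3)] The \'etale realization \(H^{p,q}_{M/2}\to H^p_{\et}(X)\) turns \(\tau\) into the identity and is bijective for \(p\le q\). There is a long exact sequence
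\[\cdots\to H^{p,q-1}_{M/2}\xrightarrow{\tau}H^{p,q}_{M/2}\xrightarrow{\iota}\Gb^{p,q}\to H^{p+1,q-1}_{M/2}\xrightarrow{\tau}\cdots.\]
The mod \(2\) motivic cohomology of a field \(K\) is \(K^M_*(K)/2[\tau]\) (\cite{V}; see also \cite{T1}).
\item[(F4)] We have \(d\circ\iota=\iota\circ\SqL\). This is \cite[Proposition 2.3]{Y}, composed with the map from \(H_W\Z\) to its zeroth homotopy module \(\II^*\).
\end{enumerate}

By (F3) and (F4),
\[E^{*,*}=(\Ker d\cap\Img\iota)/d(\Img\iota),\qquad \iota\circ\SqL\circ\pi=d\kappa,\]
and condition (I) is equivalent to
\begin{equation}\label{I}\Gb=\Img\kappa+\Img d\kappa.\end{equation}
Note that \(\Gb^{p,q}=0\) for \(p>2q\) and that \(\Gb^{2q,q}=Ch^q(X)\). The map \(d\) is linear over \(K^M_*(F)/2\) and commutes with transfers along finite extensions of the base field. Indeed, products and transfers are compatible with the filtration of the Rost-Schmid complex of \(\WW(\LL)\) by powers of \(\II\).

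\begin{proposition}\label{ladder}
There is a commutative diagram with long exact rows
\[
\xymatrix{
G^{p+1,q+1}\ar[r]^-{\theta}\ar@{=}[d]&H^{p,q}_{MW}\ar[r]^{\gamma}\ar[d]_u&H^{p,q}_M\ar[r]^-{\beta\kappa}\ar[d]_\kappa&G^{p+2,q+1}\ar@{=}[d]\\
G^{p+1,q+1}\ar[r]^-{\eta}&G^{p,q}\ar[r]^{\rho}&\Gb^{p,q}\ar[r]^-{\beta}&G^{p+2,q+1}.}
\]
The map \(u\) becomes bijective after inverting \(\eta\). We have \(wu=w\), \(w\theta=w\) and \(\Ker(w|_G)=G_{tor}\).
\end{proposition}
\begin{proof}
By (F1) and (F2), the fibers of \(H\widetilde\Z\to H_\mu\Z\) and of \(\II^*\to K^M_*/2\) are both the homotopy module \(\II^{*+1}\). Map \(Th(\LL)\) into the resulting morphism of triangles. The last assertions hold because \(\eta\) acts by zero on \(H_M\) and on \(\Gb\), and \(G[\eta^{-1}]\) is the cohomology of \(\WW(\LL)\).
\end{proof}

\begin{lemma}\label{chase}
\begin{enumerate}
\item If \(g\in G^{p,q}\) and \(z\in H^{p,q}_M\) satisfy \(\rho g=\kappa z\), there is \(x\in H^{p,q}_{MW}\) with \(ux=g\) and \(\gamma x=z\).
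\item Put \(m=2q-p\). The group \(G^{p,q}_{tor}\) is zero if \(m<0\), and is killed by \(\eta^{m+1}\) otherwise.
\item Condition {\rm(D)} is equivalent to \(\eta G_{tor}=0\), that is, to \(G_{tor}=\Img\beta\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since \(\beta\kappa z=\beta\rho g=0\), we have \(z=\gamma x'\). Then \(g-ux'=\eta g'\) for some \(g'\). Take \(x=x'+\theta g'\).

(2) Multiplication by \(\eta\) lowers \(m\) by one. Its kernel on \(G^{p,q}\) is \(\beta\Gb^{p-2,q-1}\), which is zero for \(m<0\).

(3) We have \(\eta G_{tor}=0\) if and only if \(\Img\eta\cap\Ker\eta=0\). This intersection is \(\Ker\rho\cap\Img\beta\). It vanishes if and only if \(\Ker d=\Ker\beta\), and \(\Ker\beta=\Img\rho\).
\end{proof}

Define subgroups of \(\Gb\) by
\[U=\rho(G_{tor})+(\Img\rho\cap\Img\kappa),\qquad Z_s=\beta^{-1}(\eta^sG)\quad(s\ge1).\]
So \(Z_1=\Ker d\), and \(Z_s\) consists of the classes which survive the first \(s\) Pardon differentials.

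\begin{theorem}\label{general}
Let \(p,q\in\Z\) and \(m=2q-p\).
\begin{enumerate}
\item The rule \(w(x)\mapsto\kappa\gamma(x)\) defines a map \(\Delta:H^{p,q}_\eta\to\widehat E^{p,q}\). It induces an exact sequence
\[0\to(\Img\rho/U)^{p+1,q+1}\to H^{p,q}_\eta/H^{p+1,q+1}_\eta\xrightarrow{\delta}\widehat E^{p,q}\to(\Ker d/U)^{p,q}\to0.\]
\item The map
\[(w,\gamma):H^{p,q}_{MW}\longrightarrow H^{p,q}_\eta\times_{\widehat E^{p,q}}\Ker(d\kappa)_{p,q}\]
is surjective, and its kernel is \(N^{p,q}=G^{p+1,q+1}_{tor}/\beta\kappa(H^{p-1,q}_M)\).
\item The group \(N^{p,q}\) has an increasing filtration with successive quotients
\[\bigl(\Gb/(\Img\rho+\Img\kappa)\bigr)^{p-1,q}\quad\textrm{and}\quad(Z_s/\Img\rho)^{p-1-s,q-s},\quad1\le s\le m+1.\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We have \(\kappa\gamma x=\rho ux\in\Ker d\). If \(w(x)=0\), then \(ux\in G_{tor}\). So \(\Delta\) is well defined.

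Put \(\Phi^{p,q}=w(G^{p,q})\). Since \(\Ker\rho=\Img\eta\), the map \(\rho\) induces an isomorphism
\[\Phi^{p,q}/\Phi^{p+1,q+1}\cong(\Img\rho/\rho G_{tor})^{p,q}.\]
By Lemma \ref{chase}(1), the image of \(u\) is \(\rho^{-1}(\Img\kappa)\). Hence \(H^{p,q}_\eta\) is the preimage in \(\Phi^{p,q}\) of \(U/\rho G_{tor}\). So \(\Delta\) has kernel \(\Phi^{p+1,q+1}\) and image \(U/\rho G_{tor}\). The same description in bidegree \((p+1,q+1)\) identifies \(\Phi^{p+1,q+1}/H^{p+1,q+1}_\eta\) with \((\Img\rho/U)^{p+1,q+1}\).

(2) Let \((w(x),z)\) be in the fiber product. Then \(\kappa z=\rho(ux+t)\) for some \(t\in G_{tor}\). Lemma \ref{chase}(1), applied to \((ux+t,z)\), gives a preimage. An element of \(\Ker\gamma\) is of the form \(\theta g\), and it is killed by \(w\) exactly when \(g\in G_{tor}\). Finally \(\Ker\theta=\Img\beta\kappa\).

(3) Filter \(G_{tor}^{p+1,q+1}\) by the kernels of \(\eta,\eta^2,\dots,\eta^{m+2}\). The filtration is exhaustive by Lemma \ref{chase}(2). Its first step is \(\Img\beta\), and \(\Img\beta/\Img\beta\kappa\cong\Gb/(\Img\rho+\Img\kappa)\). For \(s\ge1\), multiplication by \(\eta^s\) gives
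\[\Ker\eta^{s+1}/\Ker\eta^s\cong\eta^sG\cap\Ker\eta=\beta(Z_s)\cong Z_s/\Img\rho.\qedhere\]
\end{proof}

\begin{coro}\label{chowwitt}
We have \(H^{2q,q}_\eta=H^q(X,\WW(\LL))\) and \(N^{2q+1,q}=0\), and part (2) of Theorem \ref{A} holds.
\end{coro}
\begin{proof}
In bidegrees \((2q,q)\) the map \(\iota\) is bijective and \(G_{tor}=\Img\beta\), so \(\widehat E=E\). The map \(\kappa\) is onto in these bidegrees, hence so is \(u\). This also gives \(N^{2q+1,q}=0\), by Theorem \ref{general}(3). The map \(w\) is onto on \(G^{2q,q}\), because \(\eta\) surjects onto every \(G^{p',q'}\) with \(p'>2q'\).

The filtration of \(N^{2q,q}\) has two quotients, each killed by \(2\). By (F3) we have \(\Gb^{2q-1,q}=H^{2q-1,q}_{M/2}\), whose quotient by \(\Img\pi\) is \({}_2CH^q(X)\). This group surjects onto the first quotient. The second is \((\Ker d/\Img\rho)^{2q-2,q-1}\), which is the cokernel of \(\Delta\).
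\end{proof}

\begin{theorem}\label{criterion}
Property {\rm(Y)} is equivalent to the conjunction of {\rm(I)} and {\rm(D)}.
\end{theorem}
\begin{proof}
Assume (I) and (D). Then \(\iota\) is onto and \(G_{tor}=\Img\beta\), so \(\widehat E=E\). Since \(\beta d=0\), equation \eqref{I} gives \(\Img\beta=\Img\beta\kappa\), so \(N=0\). Any element of \(\Ker d\) can be written as \(\kappa z+d\kappa z'\), and then \(\kappa z\in\Ker d=\Img\rho\). Hence \(U=\Ker d=\Img\rho\). Now (Y) follows from Theorem \ref{general}.

Assume (Y). Then \((w,\gamma)\) is injective, so \(N=0\), that is, \(G_{tor}=\Img\beta\kappa\). This gives (D) by Lemma \ref{chase}(3). It also gives \(\Img\beta=\Img\beta\kappa\), so that
\[\Gb=\Img\kappa+\Img\rho.\]
Let \(g\in G^{p+1,q+1}\). Since \(\gamma\theta g=0\), the element \(w(g)=w(\theta g)\) of \(H^{p,q}_\eta\) is killed by \(\Delta\). As \(\delta\) is injective, \(w(g)=w(x)\) for some \(x\in H^{p+1,q+1}_{MW}\). So \(g-ux\) is torsion, and equals \(\beta\kappa z\) for some \(z\). Therefore \(\rho g=\kappa\gamma x+d\kappa z\). This proves \eqref{I}.
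\end{proof}

\begin{remark}
Yang's theorem is a special case. If \(Th(\LL)\) quasi-splits, then \(\tau\) is injective and \(\kappa\) is onto by (F3). So (I) holds and \(u\) is onto. In the MW-motivic cohomology of \(\Z\) and of \(\Z/\eta\), all \(\eta\)-power torsion is killed by \(\eta\) (see \cite[Proposition 2.2]{Y}). This gives (D).
\end{remark}

\begin{example}
The error term already occurs for divisors. Let \(F\) be algebraically closed, \(C\) a smooth projective curve of genus \(g\), \(X=C\times\mathbb{P}^1\) and \(\LL=O(1)\). Then \(\Gb^{1,1}=(\Z/2)^{2g}\), and \(\kappa=0\) in this bidegree. Since \(Sq^2\) vanishes on \(H^{1,1}_{M/2}\), the map \(d\) acts on \(\Gb^{1,1}\) as the product with \(c_1(\LL)\), which is injective. So \(\rho=0\) in this bidegree too. By Theorem \ref{general}(3), the group \(\widetilde{CH}^1(X,\LL)\) contains a subgroup \((\Z/2)^{2g}\) which maps to zero in both Chow and Witt cohomology.
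\end{example}

\begin{example}\label{sphere}
Let \(a\in F^*\) be a non-square and \(\varphi=\langle1\rangle-\langle a\rangle\). By \cite[Theorem 3]{FY}, there is a rank \(2\) bundle on \(\mathbb{HP}^1\simeq\mathbb{P}^1\wedge\mathbb{P}^1\) whose Euler class is \(\varphi\) up to a unit. Let \(X\) be the complement of its zero section, and let \(\LL\) be trivial. Since \(c_2=0\), the Voevodsky motive of \(X\) is a sum of motives \(\Z(q)[p]\). So (I) holds universally.

By the Gysin sequence, the groups \(H^i(X_K,\II^j)\) for \(i=0,1,2,3\) are
\[\II^j(K),\qquad\Ker(\varphi|_{\II^{j-2}(K)}),\qquad\II^{j-2}(K)/\varphi\II^{j-2}(K),\qquad\II^{j-4}(K),\]
and the others vanish. So (D) amounts to \(\II^k(K)\cap\varphi\WW(K)\subseteq\varphi\II^{k-1}(K)\) for all \(k\). This holds because \(\varphi\II^{k-1}(K)\) is the kernel of \(\II^k(K)\to\II^k(K(\sqrt a))\) (\cite[\S40]{EKM}). Hence (Y) holds universally.

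However, \(H^2(X,\WW)=\WW(F)/\varphi\) is not a free \(\WW(F)\)-module, even after localization at \(2\). So \(X\) does not quasi-split.
\end{example}

\section{Cycles on Smooth Projective Varieties}
From now on \(X\) is smooth and projective. Treating components separately, we assume that it has pure dimension \(n\). We will often use the following consequence of (F3). If \(\tau\) is injective, then the groups \(H^{p,q}_{M/2}\) embed in \(H^p_{\et}(X)\). As \(q\) varies, they form a finite increasing filtration of \(H^p_{\et}(X)\) with quotients \(\Gb^{p,q}\).

\begin{lemma}\label{weights}
If \(F\) is algebraically closed and \(p\ne2q\), the image of \(H^{p,q}_M\) in \(H^p_{\et}(X,\Z_2(q))\) is torsion.
\end{lemma}
\begin{proof}
This is the usual weight argument. The variety and a given motivic class are defined over a finitely generated field \(F_0\), so the \'etale class is invariant under \(\Gamma_{F_0}\). Spread \(X\) out over a scheme of finite type over \(\Z[1/2]\). By Deligne's theorem \cite{D}, the Frobenius of a closed point acts on \(H^p_{\et}(X,\mathbb{Q}_2(q))\) with weight \(p-2q\ne0\). So it has no invariants.
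\end{proof}

\begin{proposition}\label{closed}
Suppose that \(F\) is algebraically closed and that {\rm(I)} holds. Then \(\Gb^{p,q}=0\) and \(\pi(H^{p,q}_M)=0\) for \(p\ne2q\). Moreover \(H^*_{\et}(X,\Z_2)\) is torsion free, vanishes in odd degrees, and is spanned by classes of cycles.
\end{proposition}
\begin{proof}
We prove the first assertion by induction on \(p\). All groups modulo \(2\) vanish for \(p<0\). Assume the assertion in degrees less than \(p\). Then \(H^{p-1}_{\et}(X)\) is zero or is spanned by classes of cycles. So it lifts to \(\Z_2\) coefficients, and hence \(H^p_{\et}(X,\Z_2)\) is torsion free.

Let \(2q\ne p\). By Lemma \ref{weights}, the group \(H^{p,q}_M\) has zero image in \'etale cohomology. Since \(\tau\) is injective, \(\pi(H^{p,q}_M)=0\). Also \(\Gb^{p-2,q-1}=0\) by induction. So \eqref{I} gives \(\Gb^{p,q}=0\).

We have shown along the way that \(H^*_{\et}(X,\Z_2)\) is torsion free. The rest follows from Nakayama's lemma.
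\end{proof}

In the rest of this section we assume that (I) holds universally. Put \(V^q=H^{2q}_{\et}(\Xb)\). This group does not change under extensions of algebraically closed fields. A class in \(V^q\) is \emph{rational} over a field \(K\supseteq F\) if it lies in the image of \(Ch^q(X_K)\).

\begin{lemma}\label{lift}
If \(K\supseteq F\) is perfect, every class in the image of \(H^{2q}_{\et}(X_K)\to V^q\) is rational over \(K\).
\end{lemma}
\begin{proof}
For \(j>q\), condition (I) over \(K\) gives
\[H^{2q,j}_{M/2}=\tau H^{2q,j-1}_{M/2}+\pi H^{2q,j}_M+\SqL\pi H^{2q-2,j-1}_M.\]
The last two terms vanish over \(\overline K\), by Proposition \ref{closed}. So \(H^{2q,j}_{M/2}\) and \(H^{2q,j-1}_{M/2}\) have the same image in \(V^q\). Descend from \(j=2q\) to \(j=q\).
\end{proof}

The next proposition is the key step. Its idea is to enlarge the field as far as possible while keeping a given class irrational. The first obstruction to lifting the class then produces an anisotropic Pfister quadric, whose dimension is too large for that obstruction to be nonzero.

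\begin{proposition}\label{rational}
For every field \(K\supseteq F\), every \(\Gamma_K\)-invariant class in \(V^q\) is rational over \(K\).
\end{proposition}
\begin{proof}
Suppose that \(x\) is invariant but not rational over \(K\).

\emph{Step 1.} We construct a perfect field \(E\supseteq K\) with the following properties:
\begin{itemize}
\item \(\Gamma_E\) is a pro-\(2\) group;
\item \(x\) is not rational over \(E\);
\item \(x\) is rational over \(E(Q)\) for every anisotropic smooth projective quadric \(Q\) over \(E\) of dimension at least \(2\).
\end{itemize}
Irrationality of \(x\) is preserved by unions of chains of fields. It is also preserved by extensions of odd degree, because the push-forward of a cycle of class \(x\) has class an odd multiple of \(x\).

Put \(K_0=K\). Given \(K_i\), well-order the smooth quadrics over \(K_i\) of dimension at least \(2\). Run through them, taking unions at limit ordinals. At each step, adjoin the function field of the quadric if \(x\) stays irrational over it, and do nothing otherwise. Then pass to the perfect closure, and to the fixed field of a Sylow pro-\(2\) subgroup of the absolute Galois group. Call the result \(K_{i+1}\), and put \(E=\bigcup K_i\).

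The first two properties are clear. An anisotropic quadric \(Q\) over \(E\) is defined over some \(K_i\). Its function field was not adjoined, since otherwise \(Q\) would be isotropic over \(E\). So \(x\) is rational over a subfield of \(E(Q)\).

\emph{Step 2.} Let \(C=R\Gamma(X_{\overline E},\Z/2)\), an object of the derived category of discrete \(\Z/2[\Gamma_E]\)-modules. Let \(C_{\ge t}\) denote its canonical truncation. We say that \(x\) \emph{lifts to} \(C_{\ge t}\) if it lies in the image of
\[H^{2q}(E,C_{\ge t})\longrightarrow H^{2q}(E,C_{\ge2q})=(V^q)^{\Gamma_E}.\]
By Lemma \ref{lift}, \(x\) does not lift to \(C_{\ge0}=C\). Let \(t<2q\) be the largest integer such that \(x\) does not lift to \(C_{\ge t}\), and put \(r=2q+1-t\ge2\). The triangle
\[H^t(C)[-t]\longrightarrow C_{\ge t}\longrightarrow C_{\ge t+1}\]
shows that \(H^r(E,H^t(C))\ne0\). Since \(\Gamma_E\) is pro-\(2\), the module \(H^t(C)\) is an iterated extension of trivial modules. Hence \(H^r(E,\Z/2)\ne0\).

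By the Milnor conjecture \cite{V}, this group contains a nonzero symbol. The corresponding \(r\)-fold Pfister form is anisotropic, since an isotropic Pfister form is hyperbolic and has trivial symbol. Let \(Q\) be its quadric. It has dimension
\[D=2^r-2\ge r.\]

\emph{Step 3.} By Step 1, \(x\) is the class of a cycle on \(X_{E(Q)}\). Its closure gives a class
\[y\in H^{2q}_{\et}(X_E\times Q)=H^{2q}(E,C\otimes C_Q),\qquad C_Q=R\Gamma(Q_{\overline E},\Z/2).\]
Restricting to the geometric generic point of \(Q\), we see that the K\"unneth component of \(y\) in \(V^q\otimes H^0(C_Q)\) is \(x\otimes1\).

The powers of the hyperplane class define a morphism
\[\bigoplus_{0\le2i<D}\Z/2[-2i]\longrightarrow C_Q.\]
It is bijective on cohomology in degrees less than \(D\). So its cone \(C'\) is concentrated in degrees at least \(D\). Put \(t'=2q-D+1\). Then \(C_{\ge t'}\otimes C'\) is concentrated in degrees greater than \(2q\), so \(H^{2q}(E,C_{\ge t'}\otimes C')=0\). Therefore the image of \(y\) in \(H^{2q}(E,C_{\ge t'}\otimes C_Q)\) comes from
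\[\bigoplus_{0\le2i<D}H^{2q-2i}(E,C_{\ge t'}).\]
The component with \(i=0\) is a lift of \(x\) to \(C_{\ge t'}\). But \(t'\le2q-r+1=t\). So \(x\) lifts to \(C_{\ge t}\), a contradiction.
\end{proof}

\section{The Converse Theorem}\label{converse}
To split Artin-Tate motives off \(M(X)\), we must show that each \(V^q\) is a summand of a permutation module. We use the following form of a known criterion (compare \cite{CTS}, \cite{Me2}).

\begin{lemma}\label{torus}
Let \(T\) be an \(F\)-torus with cocharacter lattice \(\Lambda\). There is an \(F\)-torus \(B\) with the following property. If every element of order \(2\) in \(H^1(F(B),T)\) comes from \(H^1(F,T)\), then \(\Lambda/2\) is a direct summand of a permutation module of \(\Gamma_F\).
\end{lemma}
\begin{proof}
Let \(\widehat T\) be the character lattice. Choose a permutation lattice \(\widehat R\) and a map \(\widehat R\to\widehat T\) which is surjective on the invariants of every open subgroup \(H\subseteq\Gamma_F\). Its kernel \(\widehat B\) satisfies \(H^1(H,\widehat B)=0\) for all such \(H\). Dually we have an exact sequence of tori \(1\to T\to R\to B\to1\). Let \(\xi\in H^1(F(B),T)\) be the class of the generic fiber of \(R\to B\).

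The class \(\xi\) dies over \(F(R)\). This field is purely transcendental over \(F\), so \(H^1(F,T)\) injects into \(H^1(F(R),T)\). Thus no nonzero multiple of \(\xi\) comes from \(F\). By the hypothesis, \(\xi\) has odd order \(k\).

The generic point of \(B\) corresponds to the inclusion \(\widehat B\to\Fb(B)^*\). The equation \(k\xi=0\) says that \(k\) times this inclusion extends to an equivariant map \(\widehat R\to\Fb(B)^*\). The exact sequence
\[0\longrightarrow\widehat B\longrightarrow\Fb(B)^*/\Fb^*\longrightarrow Div(B_{\Fb})\longrightarrow0\]
splits equivariantly, because the last term is a permutation module and \(H^1(H,\widehat B)=0\) for all open \(H\). We obtain an equivariant map \(\widehat R\to\widehat B\) which is multiplication by \(k\) on \(\widehat B\). So \(\widehat T/2\) is a summand of \(\widehat R/2\). Now take duals.
\end{proof}

\begin{proposition}\label{permutation}
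Assume that {\rm(I)} holds universally. Suppose that \(M(X)=A\oplus M'\), where \(A\) is Artin-Tate and the \'etale cohomology of \(M'\) over \(\Fb\) is \(\bigoplus_{i\ge q}V^i\). Then \(V^q\) is a direct summand of a permutation module of \(\Gamma_F\).
\end{proposition}
\begin{proof}
\emph{Step 1: a torus.} Let \(\Lambda\) be the image of \(CH^q(\Xb)\) in \(H^{2q}_{\et}(\Xb,\Z_2(q))\). By Proposition \ref{closed} the latter group is free, say of rank \(b\), and is spanned by \(\Lambda\). Choose \(b\) cycles whose classes form a basis in the complementary degree. By Poincar\'e duality, intersection with them embeds \(\Lambda\) in \(\Z^b\). So \(\Lambda\) is a lattice with
\[\Lambda\otimes\Z_2=H^{2q}_{\et}(\Xb,\Z_2(q)),\]
and \(\Gamma_F\) acts on it through a finite quotient.

Let \(T\) be the torus with cocharacter lattice \(\Lambda\). Then \(T[2^\nu]=\Lambda/2^\nu(1)\) and \(T[2]=V^q\). Let \(B\) be as in Lemma \ref{torus}, and let \(K\) be the perfect closure of \(F(B)\).

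Since \(\Xb\) has no odd cohomology, the Hochschild-Serre spectral sequence gives edge maps
\[H^{2q+1}_{\et}(X_K,\Z/2^\nu(j))\longrightarrow H^1(K,\Lambda/2^\nu(j-q)).\]
For \(z\in H^{2q+1,j}_M(X_K)\), let \(\varepsilon_\nu(z)\) be the image of its \'etale class. These classes are compatible as \(\nu\) varies.

\emph{Step 2: the classes \(\varepsilon_1(z)\) with \(j\ge q+1\) span \(H^1(K,V^q)\).} The projector of \(M'\) acts on the spectral sequence with \(\Z/2\) coefficients. It is the identity on row \(2q\) and zero on the lower rows. So all differentials leaving row \(2q\) vanish, and the edge map is onto for \(\nu=1\).

The projector also acts by zero on \(H^{2q-1}_{\et}(X_K)\), hence on its subgroups \(H^{2q-1,j}_{M/2}(X_K)\). So these groups come from \(A\). By (F3), \(\Gb^{2q-1,*}(X_K)\) is therefore spanned by transfers \(tr_{K'/K}(c\cdot y)\), where \(K'/K\) is finite, \(c\in K^M_*(K')/2\) and \(y\in Ch^*(X_{K'})\). We have
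\[d\,tr_{K'/K}(c\cdot y)=tr_{K'/K}(c\cdot dy)\in\Img\kappa,\]
because \(dy\) is again the class of a cycle. So \eqref{I} shows that \(\kappa\) surjects onto \(\Gb^{2q+1,j}(X_K)\) for every \(j\). It follows that \(H^{2q+1}_{\et}(X_K)\) is spanned by the images of the groups \(H^{2q+1,j}_M(X_K)\). These groups vanish for \(j\le q\).

\emph{Step 3: if \(j=q+1\), then \(\varepsilon_1(z)\) dies in \(H^1(K,T)\).} Here \(\varepsilon_\nu(z)\in H^1(K,T[2^\nu])\). In \(H^1(K,T)\), the image of \(\varepsilon_1(z)\) is \(2^{\nu-1}\) times that of \(\varepsilon_\nu(z)\). The latter is \(2\)-primary torsion, and \(H^1(K,T)\) has finite exponent. Take \(\nu\) large.

\emph{Step 4: if \(j\ge q+2\), then \(\varepsilon_1(z)\) comes from \(H^1(F,V^q)\).} Choose a subfield \(F_0\subseteq F\), the perfect closure of a finitely generated field, with the following properties: \(X\) and \(B\) are defined over \(F_0\), generators of \(\Lambda\) are defined over \(\Fb_0\), and \(z\) is defined over the perfect closure of \(F_0(B)\). Then the \(\varepsilon_\nu(z)\) come from compatible classes
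\[c_\nu\in H^1(F_0(B),\Lambda/2^\nu(j-q)).\]
Restrict them to \(K_1=\Fb_0(B)=\Fb_0(t_1,\dots,t_s)\), where the \(t_i\) form a basis of characters. By Kummer theory we get \(\Gamma_{F_0}\)-invariant elements of \(K_1^*\otimes\Lambda/2^\nu(j-q-1)\).

Take their valuations at an irreducible polynomial in the \(t_i\). These form an element of \(\Lambda\otimes\Z_2(j-q-1)\) which is fixed by an open subgroup of \(\Gamma_{F_0}\). That element is zero, because \(j-q-1\ne0\), the action on \(\Lambda\) has finite image, and the \(2\)-adic cyclotomic character of \(F_0\) has infinite image. By unique factorization, \(c_1\) dies over \(K_1\). By inflation and restriction, it comes from \(H^1(F_0,V^q)\).

\emph{Step 5.} An element of order \(2\) in \(H^1(F(B),T)\) lifts to \(H^1(F(B),V^q)=H^1(K,V^q)\). By Steps 2--4, it agrees over \(K\) with a \(2\)-torsion class from \(H^1(F,T)\). The extension \(K/F(B)\) is trivial or purely inseparable in odd characteristic, so restriction is injective on \(2\)-torsion. Hence the two classes agree over \(F(B)\), and Lemma \ref{torus} applies.
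\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Suppose that \(M(X)\) is Artin-Tate. By (F3), \(H^{*,*}_{M/2}(X_K)\) has no \(\tau\)-torsion, and it is spanned by classes \(\tau^k\,tr_{K'/K}(c\cdot y)\) as in Step 2 above. So (I) holds universally.

Conversely, assume (I) universally. We construct by induction on \(q\) decompositions
\[M(X)=A_q\oplus M_q,\]
where \(A_q\) is Artin-Tate and the cohomology of \(M_q\) over \(\Fb\) is \(\bigoplus_{i\ge q}V^i\). By Proposition \ref{closed} we can start with \(A_0=0\).

Given the decomposition for \(q\), Proposition \ref{permutation} makes \(V^q\) a summand of \(P=H^0_{\et}(S_{\Fb})\) for some finite \'etale \(F\)-scheme \(S\). Apply Proposition \ref{rational} to the residue fields of \(S\). It shows that every equivariant map \(P\to V^q\) is induced by a cycle in \(Ch^q(S\times X)\). By Poincar\'e duality and the same proposition for \(V^{n-q}\), every equivariant map \(V^q\to P\) is induced by a cycle in \(Ch^{n-q}(X\times S)\). We therefore have morphisms
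\[M(S)(q)[2q]\longrightarrow M_q\longrightarrow M(S)(q)[2q]\]
whose composite induces the projector of \(P\) onto \(V^q\). The ring \(End(M(S))=Ch^0(S\times S)\) acts faithfully on \(P\), so the composite is itself a projector. Its image is an Artin-Tate summand of \(M_q\) with cohomology \(V^q\). Let \(M_{q+1}\) be the complement.

The motive \(M_{n+1}\) has no \'etale cohomology over \(\Fb\). By the Hochschild-Serre spectral sequence, its projector and the transpose act by zero on \(H^*_{\et}(X_K)\) for every field \(K\supseteq F\). The map \(Ch^*(X_K)\to H^*_{\et}(X_K)\) is injective: for perfect \(K\) this follows from (I), and \(Ch^*\) does not change under perfect closure. So \(M_{n+1}\) has trivial Chow groups over every extension field.

By \cite[Theorem 4.1]{T2}, a Chow motive whose Chow groups surject onto those over every finitely generated extension is a summand of a sum of Tate motives. Hence \(M_{n+1}=0\), and \(M(X)\) is Artin-Tate. The second sentence of (1) now follows from Theorem \ref{criterion}.

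\medskip
(2) (a)\(\Rightarrow\)(b). In the construction above we can take for \(S\) a union of rational points, with \(P=V^q\). So \(M(X)\) is a sum of Tate motives. By (D), a class of \(Ch^q(X)\) killed by \(\SqL\) lifts to \(G^{2q,q}\). By Lemma \ref{chase}(1), it then lifts to \(\widetilde{CH}^q(X,\LL)\).

(b)\(\Rightarrow\)(a). The Galois action is trivial, and (I) holds universally by (1). For every perfect \(K\) we have
\[\Gb(X_K)=K^M_*(K)/2\otimes Ch^*(X),\qquad d=1\otimes\SqL.\]
So \(\Ker d\) is generated over \(K^M_*(K)/2\) by the kernel of \(\SqL\) on \(Ch^*(X)\). This kernel lies in \(\Img\rho\), which is a submodule. Hence (D) holds over \(K\).

For the remaining implications we recall \cite[Proposition 2.8]{Y}. A morphism \(Th(\LL)\to\Z/\eta(q+1)[2q+2]\) has two components \(a\in CH^q(X)\) and \(b\in CH^{q+1}(X)\) in \(DM\), and they satisfy \(\pi b=\SqL\pi a\).

(b)\(\Rightarrow\)(c). Choose a homogeneous basis of \(Ch^*(X)\) of the form \(\{z_k\}\cup\{x_i\}\cup\{\SqL x_i\}\), where \(\SqL z_k=0\). A Chow-Witt lift of \(z_k\in Ch^q(X)\) is a morphism \(Th(\LL)\to\Z(q+1)[2q+2]\).

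For \(x_i\in Ch^q(X)\), Lemma \ref{chase}(1) gives \(y_i\in H^{2q+2,q+1}_{MW}\) with \(uy_i=\beta x_i\). Then \(\eta y_i\) is killed by both \(w\) and \(\gamma\). So it lies in \(N^{2q+1,q}\), which is zero by Corollary \ref{chowwitt}. The triangle
\[\Z/\eta(q+1)[2q+2]\longrightarrow\Z(q+2)[2q+4]\xrightarrow{\ \eta\ }\Z(q+1)[2q+3]\]
shows that \(y_i\) lifts to a morphism \(Th(\LL)\to\Z/\eta(q+1)[2q+2]\). Modulo \(2\) its components are \(x_i'\) and \(\SqL x_i\), where \(\SqL x_i'=\SqL x_i\). Replacing each \(x_i\) by \(x_i'\) gives another basis.

Together these morphisms map \(Th(\LL)\) to a split MW-motive. The induced morphism in \(DM(F,\Z/2)\) is between sums of motives \(\Z/2(q)[2q]\), and it is bijective on \(Ch^*\). So it is an isomorphism.

(c)\(\Rightarrow\)(b). In \(DM(F,\Z/2)\) the motive of \(Th(\LL)\) is \(M(X)(1)[2]\), so \(M(X)\) is a sum of Tate motives. Pulling back generators gives a basis \(\{z_k\}\cup\{a_i\}\cup\{\SqL a_i\}\) of \(Ch^*(X)\) in which the \(z_k\) lift to Chow-Witt classes. The kernel of \(\SqL\) is spanned by the \(z_k\) and the \(\SqL a_i=\rho\beta a_i\). The latter lift by Lemma \ref{chase}(1).

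\medskip
(3) Necessity follows from Theorem \ref{criterion} and Proposition \ref{closed}. Conversely, suppose that \(\Gb^{p,q}=0\) for \(p\ne2q\). Then \(\kappa\) is onto, so (I) holds.

The function fields of \(X\) are \(C_n\) fields, so the sheaf \(\II^j\) vanishes for \(j>n\). For \(p<2q\) the map \(\eta:G^{p+1,q+1}\to G^{p,q}\) is onto. By descending induction on \(q\), we get \(G^{p,q}=0\) for \(p<2q\). Hence \(\rho\) is injective on \(G^{2q,q}\) for all \(q\). It follows that \(\Ker d=\Ker\beta=\Img\rho\), which is (D).
\end{proof}

\end{document}
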